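\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\Mbar}{\overline{M}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bK}{\mathbf{K}}

\title{Products of pullbacks of $\psi$ classes in every genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a cancellation-free formula for an arbitrary product of pullbacks of $\psi$ classes on $\Mbar_{g,n}$ in positive genus. For $g\ge2$ it is a sum of $\kappa$ monomials on $\Mbar_g$, indexed by labelled binary forests that do not depend on $g$. For $g=1$ it is a count of trees. We deduce a necessary and sufficient condition for the product to be nonzero. This answers a question of Brakensiek, Eur, Larson and Li.

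We also prove that these forests, counted by number of trees, always form a log-concave sequence. A special case extends Huh's theorem on chromatic polynomials to directed graphs, answering a question of Reinke and Silversmith.
\end{abstract}

\maketitle

\section{Introduction}

We study the classes obtained by pulling back $\psi$ classes along forgetful maps between moduli spaces of stable curves. We determine what their products count, when they vanish, and an inequality that the counts always satisfy.

In genus zero these products are the \emph{Kapranov degrees} of Brakensiek, Eur, Larson and Li \cite{BELL}. They include the $\psi$ integrals on multicolored spaces, which Blankers, Gillespie and Levinson \cite{BGL} evaluated positively by means of sign-reversing involutions. In positive genus, formulas were known for special families, such as the products attached to graphs by Reinke and Silversmith \cite{RS}; see also \cite{Yang}. The third open problem of \cite{BELL} asks how much of the genus zero theory extends to positive genus.

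Fix $g\ge0$ and disjoint finite sets $M$ and $V$, with $|M|=m$ and $V=[n]$, $n\ge1$. Assume that $2g-2+m>0$ or $(g,m)=(1,0)$. A \textbf{datum} is a list
\[
\bK=\big((i_1,S_1),\dots,(i_k,S_k)\big),\qquad i_c\in S_c\subseteq V,
\]
in which repetitions are allowed. For $i\in S\subseteq V$, let $X_{i,S}$ be the pullback of $\psi_i$ along the forgetful map $\Mbar_{g,M\cup V}\to\Mbar_{g,M\cup S}$, and put $X_c=X_{i_c,S_c}$. When $g\ge1$ we may take $M=\emptyset$, and then $X_1\cdots X_k$ is a completely arbitrary product of pullbacks of $\psi$ classes.

A family $\cT$ of subsets of $V$, each of size at least two, is \textbf{nested} if any two members are disjoint or comparable. We view $\cT$ as a forest with leaves $V$ and internal vertices $\cT$. The leaf sets of its trees form a set partition $\cP(\cT)$ of $V$. The forest is \textbf{binary} if each internal vertex has two children. We say that a set $T$ \textbf{captures} the index $c$ if $i_c\in T$ and $|T\cap S_c|\ge2$.

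\begin{defn}\label{def:adm}
Label the members of a nested family $\cT$ by distinct indices in $[k]$. For $c\in[k]$, let $U_c$ be the smallest member that captures $c$ and has label less than $c$, if there is one. The labelled forest is \textbf{admissible} if:
\begin{enumerate}
\item every member captures its own label;
\item whenever $U_c$ exists, $c$ is the label of a member, and that member does not contain $\min\big((U_c\cap S_c)\smallsetminus\{i_c\}\big)$.
\end{enumerate}
\end{defn}

For nonempty $B\subseteq V$, let $\bK|_B$ be the datum on $B$ formed by the pairs $(i_c,S_c\cap B)$ with $i_c\in B$, and let $k_B$ be its length. Let $\tau(B)$ be the number of admissible binary \emph{trees} for $\bK|_B$. Thus $\tau(B)=1$ when $|B|=1$. Our first main result is the following.

\begin{thm}\label{thm:formula}
If $2g-2+m>0$ and $\pi:\Mbar_{g,M\cup V}\to\Mbar_{g,M}$ is the forgetful map, then
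\[
\pi_*(X_1\cdots X_k)=\sum_{\cP}\ \prod_{B\in\cP}\tau(B)\,\kappa_{k_B-|B|},
\]
where $\cP$ runs over the set partitions of $V$ and $\kappa_a=0$ for $a<0$. If $(g,m)=(1,0)$ and $k=n$, then
\[
\int_{\Mbar_{1,n}}X_1\cdots X_n=\frac{\tau(V)}{24}.
\]
\end{thm}

\begin{example}\label{ex:run}
Let $V=\{1,2,3\}$. Let the first three pairs be $(2,\{2\})$, the fourth $(2,\{2,3\})$, and the fifth and sixth $(1,V)$. There are two admissible binary trees on $V$. In one, $V$ has label $5$ and $\{1,3\}$ has label $6$. In the other, $V$ has label $6$ and $\{2,3\}$ has label $4$. Each two-element set has $\tau=1$. The product therefore pushes forward to $\kappa_0\kappa_3+\kappa_1\kappa_2+2\kappa_3$.
\end{example}

Let $f_r$ be the number of admissible binary forests with $r$ trees, and define the \textbf{forest polynomial}
\[
\Phi_\bK(x)=\sum_{r=1}^n f_r\,x^r .
\]
In Example \ref{ex:run} it is $x^3+3x^2+2x$. Our second main result holds with no hypothesis on the datum.

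\begin{thm}\label{thm:logconcave}
The sequence $f_1,\dots,f_n$ is log-concave and has no internal zeros. It does not depend on the order in which the pairs of $\bK$ are listed.
\end{thm}

A directed graph $G$ on $V$ gives a datum with one pair $(v,S_v)$ for each vertex, where $S_v$ consists of $v$ and its out-neighbors. Reinke and Silversmith used the corresponding products to define a chromatic polynomial $\chi^{\mathrm{out}}_G$. It is the usual chromatic polynomial when every arc occurs in both directions. They asked whether its coefficients alternate in sign, and whether they are log-concave as in Huh's theorem \cite{Huh}.

\begin{cor}\label{cor:digraph}
For every directed graph, $\chi_G^{\mathrm{out}}(x)=(-1)^n\Phi_\bK(-x)$. Its coefficients alternate in sign, and their absolute values count forests and form a log-concave sequence with no internal zeros.
\end{cor}

Finally, we extend the \emph{Cerberus condition} of \cite[Theorem A]{BELL} to all genera.

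\begin{thm}\label{thm:nonzero}
Let $k=3g-3+m+n$.
\begin{enumerate}
\item If $2g-2+m>0$, then $\int X_1\cdots X_k>0$ if and only if
\[
|J|\le 3g-3+m+\Big|\bigcup_{c\in J}S_c\Big|\qquad\text{for all }J\subseteq[k].
\]
\item If $(g,m)=(1,0)$, then $\int X_1\cdots X_k>0$ if and only if
\[
|J|\le 1+\sum_{U}(|U|-1)\qquad\text{for all }J\subseteq[k],
\]
where $U$ runs over the connected components of the hypergraph $(S_c)_{c\in J}$.
\end{enumerate}
\end{thm}

For multicolored spaces of genus $g\ge2$, this gives the inequalities of \cite{BGL} with $-3$ replaced by $3g-3$ (Corollary \ref{cor:multi}).

Our methods have several predecessors. Expanding one factor at a time into boundary strata is the idea behind the genus zero slide rules of Gillespie, Griffin and Levinson \cite{GGL}, the recursion of \cite{BELL}, and the algorithm of \cite{GLRS}. When every $S_c$ equals $V$ and every marking occurs as some $i_c$, Theorem \ref{thm:formula} is the classical conversion of $\psi$ classes into $\kappa$ classes \cite{AC}. Theorem \ref{thm:nonzero} has the same shape as the criterion for positive multidegrees in \cite{CCLMZ}.

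Huh \cite{Huh} and Huh--Katz \cite{HK} obtained log-concavity from the multidegrees of a gradient map and of a Cremona map. A general datum has no potential function and no evident matroid. We use instead a map built from general logarithmic forms, and we degenerate its graph in the manner of Ginzburg's construction of characteristic cycles \cite{Gin}. An equivariant calculation then identifies the multiplicities in the limit with our forest counts. A sequel on directed graphs is announced in \cite{RS}; we have not seen it.

\begin{remark}
Theorem \ref{thm:formula} has two limits. In genus zero it requires three markings common to all factors; the other genus zero products are computed by the recursion of \cite{BELL}. Also, it takes the $\kappa$ integrals on $\Mbar_{g,M}$ as input, and we do not give a combinatorial model for those numbers.
\end{remark}

\begin{question}
Is there a proof of Theorem \ref{thm:logconcave} by an injection between pairs of admissible forests?
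\end{question}

\subsection{Outline}
Section \ref{sec:background} collects background. We prove Theorem \ref{thm:formula} in Section \ref{sec:formula} and Theorem \ref{thm:logconcave} in Section \ref{sec:degeneration}. Section \ref{sec:applications} contains applications, including Corollary \ref{cor:digraph}. Theorem \ref{thm:nonzero} is proved in Section \ref{sec:nonzero}.

\section{Geometric and combinatorial background}\label{sec:background}

We work over $\mathbb{C}$. Chow groups of moduli stacks have rational coefficients.

\subsection{Background on $\psi$, $\omega$ and $\kappa$ classes}

Put $\omega_i=X_{i,\{i\}}$. If $2g-2+m>0$, let $\kappa_a$ be the pushforward of $\psi_\star^{a+1}$ from the universal curve $\Mbar_{g,M\cup\star}$ to $\Mbar_{g,M}$, as in \cite{AC}. In particular $\kappa_0=2g-2+m$.

For $T\subseteq V$ with $|T|\ge2$, let $D_T$ be the divisor of curves with a rational tail carrying exactly the markings in $T$. Write $D_\cT=\prod_{T\in\cT}D_T$. We need only three relations.

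\begin{lemma}\label{lem:rel}
On $\Mbar_{g,M\cup V}$ we have:
\begin{itemize}
\item[(R1)] $X_{i,S}=\omega_i+\sum_T D_T$, summed over all $T$ with $i\in T$ and $|T\cap S|\ge2$;
\item[(R2)] $D_TD_{T'}=0$ unless $T$ and $T'$ are disjoint or comparable;
\item[(R3)] $X_{i,\{i,j\}}\,D_U=0$ whenever $i\neq j$ both lie in $U$.
\end{itemize}
\end{lemma}

\begin{proof}
Under the map $\pi'$ forgetting one marking $j$, we have $\psi_i=\pi'^*\psi_i+D_{\{i,j\}}$ and $\pi'^*D_T=D_T+D_{T\cup j}$. Iterating gives (R1). In (R2) the two divisors are disjoint. For (R3), the divisor $D_U$ maps into $D_{\{i,j\}}\subset\Mbar_{g,M\cup\{i,j\}}$, where $\psi_i$ is trivial.
\end{proof}

If $\cT$ is nested, then $D_\cT$ is the class of a boundary stratum
\begin{equation}\label{eq:stratum}
\Mbar_{g,M\cup\cP(\cT)}\times\prod_{T\in\cT}\Mbar_{0,\,d(T)+1},
\end{equation}
where $d(T)$ is the number of children of $T$. On this stratum, $\omega_i$ restricts to the class $\omega_B$ of the first factor, where $B$ is the block containing $i$.

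Suppose $2g-2+m>0$. The space $\Mbar_{g,M\cup\cP}$ maps birationally onto the $|\cP|$-th fiber power of the universal curve over $\Mbar_{g,M}$, and $\omega_B$ is pulled back from the factor indexed by $B$. Hence
\begin{equation}\label{eq:kappa}
\pi_*\prod_{B\in\cP}\omega_B^{e_B}=\prod_{B\in\cP}\kappa_{e_B-1}.
\end{equation}

\begin{lemma}\label{lem:kappapos}
If $a_1,\dots,a_r\ge0$ have sum $3g-3+m$, then $\int_{\Mbar_{g,M}}\kappa_{a_1}\cdots\kappa_{a_r}>0$.
\end{lemma}

\begin{proof}
The class $\psi_\star$ on the universal curve is nef. It is also big, since its top self-intersection is $1/(24^gg!)$. Choose an ample class $H$ on the universal curve and an ample class $H_0$ on $\Mbar_{g,M}$ such that $\psi_\star-H$ is effective and $H-\pi^*H_0$ is nef.

By \eqref{eq:kappa}, our integral is $\int\prod_s\omega_s^{a_s+1}$ on the fiber power. Let $H_s$ be the pullback of $H$ from the $s$-th factor. An effective divisor has nonnegative intersection with a product of nef classes. Replacing one factor at a time therefore gives
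\[
\int\prod_s\omega_s^{a_s+1}\ \ge\ \int\prod_sH_s^{a_s+1}\ \ge\ \int H_1\cdots H_r\cdot\pi^*H_0^{3g-3+m}\ >\ 0.\qedhere
\]
\end{proof}

\subsection{Background on configurations in the affine line}\label{sec:FM}

Let $\rho:Y\to\Aff^V$ be the Fulton--MacPherson space of $n$ points $z_1,\dots,z_n$ on $\Aff^1$ \cite{FM}. It is smooth, and $\rho$ is projective and birational. Its boundary is a simple normal crossing divisor with components $D_T$, for $T\subseteq V$ with $|T|\ge2$. A family of components meets exactly when it is nested, and
\[
\operatorname{div}(z_i-z_j)=\sum_{T\supseteq\{i,j\}}D_T .
\]
For a set partition $\cP$, let $\Delta_\cP\subseteq\Aff^V$ be the linear subspace on which $z$ is constant on each block. The stratum $D_\cT$ maps onto $\Delta_{\cP(\cT)}$. This map is birational if $\cT$ is binary, and has positive-dimensional fibers otherwise.

Let $\Gm$ act by scaling $z$, and work in equivariant Chow rings \cite{EG}. Let $\omega$ be the class of the trivial line bundle with generator $dz$. Then $A^*_{\Gm}(\Aff^V)=\mathbb{Z}[\omega]$ and $[\Delta_\cP]=(-\omega)^{n-|\cP|}$.

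On $Y$, set $\omega_i=\omega$ for all $i$. Let $\mathcal{X}_{i,S}$ be the equivariant line bundle generated by $dz_i$, twisted by the divisor $\sum_TD_T$ appearing in (R1). Write $X_{i,S}$ for its class.

\begin{lemma}\label{lem:FM}
Relations \emph{(R1)--(R3)} hold in $A^*_{\Gm}(Y)$. The bundle $\mathcal{X}_{i,S}$ is generated by its sections $dz_i$ and $dz_i/(z_i-z_j)$, for $j\in S\smallsetminus\{i\}$.
\end{lemma}

\begin{proof}
Relations (R1) and (R2) are immediate. The section $dz_i/(z_i-z_j)$ of $\mathcal{X}_{i,\{i,j\}}$ is invariant and vanishes nowhere. So $X_{i,\{i,j\}}=0$, which gives (R3).

Fix $y\in Y$. The sets $T$ with $y\in D_T$, $i\in T$ and $|T\cap S|\ge2$ form a chain. If the chain is empty, then $dz_i$ generates at $y$. Otherwise, choose $j\in S\smallsetminus\{i\}$ in its smallest member. The chain is then exactly the family of sets $T\supseteq\{i,j\}$ with $y\in D_T$, so $dz_i/(z_i-z_j)$ generates at $y$.
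\end{proof}

\subsection{Background on log-concavity and transversals}

We use the following consequence of the Khovanskii--Teissier inequalities.

\begin{thm}[{\cite[Theorem 21]{Huh}}]\label{thm:KT}
Let $W\subseteq\PP^a\times\PP^b$ be an irreducible variety of dimension $n$, and let $\alpha,\gamma$ be the two hyperplane classes. Then the numbers $\int_W\alpha^r\gamma^{n-r}$, for $0\le r\le n$, form a log-concave sequence with no internal zeros.
\end{thm}

We also use Rado's theorem \cite[\S11.2]{Oxley}, which contains Hall's theorem as the case of a free matroid.

\begin{thm}\label{thm:Rado}
Let $E_1,\dots,E_k$ be subsets of a matroid, and let $0\le d\le k$. One can choose distinct, independent representatives for $k-d$ of the sets $E_c$ if and only if $\operatorname{rank}\big(\bigcup_{c\in J}E_c\big)\ge|J|-d$ for all $J\subseteq[k]$.
\end{thm}

\section{A positive formula for a general product of pullbacks}\label{sec:formula}

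The following expansion uses only (R1)--(R3). It therefore holds both on $\Mbar_{g,M\cup V}$ and, equivariantly, on $Y$. Call an index \textbf{unused} in a labelled forest if it is not a label.

\begin{lemma}\label{lem:expand}
We have
\[
X_1\cdots X_k=\sum_{\cT}D_\cT\prod_{c\text{ unused}}\omega_{i_c},
\]
where the sum is over all admissible labelled forests, binary or not.
\end{lemma}

\begin{proof}
We induct on $k$, the case $k=0$ being trivial. The conditions of Definition \ref{def:adm} for an index $c$ involve only the members with labels at most $c$. So an admissible forest for $\bK$ consists of an admissible forest $\cT$ for the first $k-1$ pairs, together with a valid choice for the index $k$. Fix $\cT$ and write $(i,S)=(i_k,S_k)$. We expand $X_kD_\cT$.

\textbf{Case 1: no member of $\cT$ captures $k$.} By (R1),
\[
X_kD_\cT=\omega_iD_\cT+\sum_{T\text{ captures }k}D_TD_\cT .
\]
No $T$ in the sum belongs to $\cT$. By (R2), only the terms with $\cT\cup\{T\}$ nested remain. The first term leaves $k$ unused, and the others give the label $k$ to a new member that captures it. These are all the valid choices.

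\textbf{Case 2: $U_k$ exists.} Put $j=\min((U_k\cap S)\smallsetminus\{i\})$. Every set containing $i$ and $j$ captures $k$, so (R1) gives
\[
X_k=X_{i,\{i,j\}}+\sum_{\substack{T\text{ captures }k\\ j\notin T}}D_T .
\]
The first term annihilates $D_\cT$ by (R3), since $i,j\in U_k$. A member of $\cT$ that captures $k$ contains $U_k$, and hence contains $j$. So again no $T$ in the sum belongs to $\cT$. By (R2), the remaining terms are the ways of giving the label $k$ to a new member that captures $k$ and omits $j$. These are all the valid choices.
\end{proof}

\begin{lemma}\label{lem:factor}
The number of admissible binary forests $\cT$ with $\cP(\cT)=\cP$ is $\prod_{B\in\cP}\tau(B)$. In each such forest, exactly $k_B-|B|+1$ unused indices $c$ have $i_c\in B$.
\end{lemma}

\begin{proof}
The conditions for an index $c$ involve only members containing $i_c$. These lie in the block $B$ containing $i_c$, so the conditions are the same for $\bK$ and for $\bK|_B$. The tree on $B$ has $|B|-1$ internal vertices, and each has a label $c$ with $i_c\in B$.
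\end{proof}

In particular,
\begin{equation}\label{eq:Phi}
\Phi_\bK(x)=\sum_\cP x^{|\cP|}\prod_{B\in\cP}\tau(B).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
Push forward the terms of Lemma \ref{lem:expand}. On the stratum \eqref{eq:stratum}, the map $\pi$ and the classes $\omega_i$ factor through the first factor. A term therefore vanishes unless all other factors are points, that is, unless $\cT$ is binary. By Lemma \ref{lem:factor} and \eqref{eq:kappa}, a binary forest with partition $\cP$ contributes $\prod_B\kappa_{k_B-|B|}$. Summing gives the first formula.

Now let $(g,m)=(1,0)$ and $k=n$. Each $\omega_i$ is the Hodge class $\lambda$. As before, only binary forests contribute. One with $r$ trees has $r$ unused indices, so it contributes $\int_{\Mbar_{1,r}}\lambda^r$. This equals $1/24$ for $r=1$, and vanishes for $r\ge2$ because $\lambda^2=0$.
\end{proof}

\section{A degeneration for the forest polynomial}\label{sec:degeneration}

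We now realize the numbers $f_r$ as the multidegrees of one irreducible variety. Choose general complex numbers $a_{cj}$, and define a rational map $\xi:\Aff^V\dashrightarrow\Aff^k$ by
\[
\xi_c(z)=\sum_{j\in S_c\smallsetminus\{i_c\}}\frac{a_{cj}}{z_{i_c}-z_j}.
\]
Let $\Gamma\subseteq\Aff^V\times\Aff^k$ be the closure of its graph. Write $\eta_1,\dots,\eta_k$ for the coordinates on $\Aff^k$. The variety $\Gamma$ is invariant under translating all the $z_i$ by a common constant. It is also invariant under the action
\begin{equation}\label{eq:action}
s\cdot(z,\eta)=(sz,s^{-1}\eta),\qquad s\in\Gm .
\end{equation}
Since $\eta_c\,dz$ is invariant, the hyperplane $\eta_c=0$ has equivariant class $\omega$. Hence a cone in $\Aff^k$ of codimension $e$ and degree $\delta$ has class $\delta\omega^e$.

We make the same definitions for each $\bK|_B$, with the same numbers $a_{cj}$, and mark them with a superscript $B$. The plan is to compute the class of $\Gamma$ in two ways and compare.

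\subsection{First computation of $[\Gamma]$}

\begin{lemma}\label{lem:class}
In $A^*_{\Gm}(\Aff^V\times\Aff^k)=\mathbb{Z}[\omega]$ we have
\[
[\Gamma]=\omega^k\sum_\cP(-1)^{n-|\cP|}\prod_{B\in\cP}\tau(B).
\]
\end{lemma}

\begin{proof}
On $Y\times\Aff^k$, consider the invariant section of $\bigoplus_c\mathcal{X}_{i_c,S_c}$ with components $(\eta_c-\xi_c)\,dz_{i_c}$. Let $\widetilde\Gamma$ be its zero scheme.

Allow the $a_{cj}$ to vary as well. By Lemma \ref{lem:FM}, the total zero scheme is the kernel of a surjection of vector bundles on $Y$. It is thus smooth and irreducible, and its part over the boundary of $Y$ has codimension one. For general $a_{cj}$, it follows that $\widetilde\Gamma$ is smooth of pure dimension $n$, with no component over the boundary. So $\widetilde\Gamma$ is the closure of the graph of $\xi$, and its class is $X_1\cdots X_k$.

The map $\widetilde\Gamma\to\Gamma$ is proper and birational, so $[\Gamma]=\rho_*(X_1\cdots X_k)$. Apply Lemma \ref{lem:expand} on $Y$. Only binary forests survive the pushforward. One with partition $\cP$ contributes
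\[
[\Delta_\cP]\,\omega^{k-(n-|\cP|)}=(-1)^{n-|\cP|}\omega^k .
\]
Lemma \ref{lem:factor} completes the proof.
\end{proof}

\subsection{Second computation of $[\Gamma]$}

Let $\cG\subseteq\Aff^V\times\Aff^k\times\Aff^1$ be the closure of the set of points $(z,t\xi(z),t)$ with $t\ne0$. It is irreducible and flat over $\Aff^1$. Its fiber over $1$ is $\Gamma$. Its fiber $\Gamma_0$ over $0$ has pure dimension $n$. Translations and the action \eqref{eq:action} preserve each fiber, and so they preserve each component of $\Gamma_0$.

Suppose a component of $\Gamma_0$ lies over the small diagonal $\Delta_{\{V\}}\cong\Aff^1$. By translation invariance it has the form $\Delta_{\{V\}}\times Z$, and by \eqref{eq:action} the variety $Z$ is a cone of dimension $n-1$. Let $Z_V$ be the sum of these cones, with their multiplicities in $\Gamma_0$. Define the cycle $Z_B$ on $\Aff^{k_B}$ in the same way from $\Gamma_0^B$.

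\begin{lemma}\label{lem:limit}
As cycles,
\[
[\Gamma_0]=\sum_\cP\ \Delta_\cP\times\prod_{B\in\cP}Z_B .
\]
\end{lemma}

\begin{proof}
Fix $\cP$. Let $O\subseteq\Aff^V$ be the open set where $z_u\ne z_v$ whenever $u$ and $v$ lie in different blocks. For $i_c\in B$, we have $\xi_c=\xi_c^B+h_c$ with $h_c$ regular on $O$. The automorphism
\[
(z,\eta,t)\longmapsto(z,\eta-t\,h(z),t)
\]
of $O\times\Aff^k\times\Aff^1$ is the identity when $t=0$. It carries $\cG$ to the closure of the set of points $\big(z,(t\xi^B(z))_{B\in\cP},t\big)$.

This closure is the fiber product of the $\cG^B$ over $\Aff^1$, restricted to $O$. Indeed, that fiber product is flat over $\Aff^1$, and it is integral and agrees with the closure where $t\ne0$. Therefore the schemes $\Gamma_0$ and $\prod_B\Gamma_0^B$ agree over $O$.

The cycle of a product is the product of the cycles. So the components of $\Gamma_0$ whose generic point lies over $\Delta_\cP\cap O$ contribute exactly $\Delta_\cP\times\prod_BZ_B$. Every point of $\Aff^V$ lies in $\Delta_\cP\cap O$ for exactly one $\cP$, and the lemma follows.
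\end{proof}

\begin{prop}\label{prop:degree}
We have $\deg Z_B=\tau(B)$ for every nonempty $B\subseteq V$.
\end{prop}

\begin{proof}
The family $\cG$ is an equivariant rational equivalence between $\Gamma$ and $\Gamma_0$. By Lemma \ref{lem:limit},
\[
[\Gamma]=\omega^k\sum_\cP(-1)^{n-|\cP|}\prod_{B\in\cP}\deg Z_B .
\]
Compare this with Lemma \ref{lem:class}. By induction on $n$, the terms with $|\cP|\ge2$ agree. Hence so do the terms with $\cP=\{V\}$.
\end{proof}

\subsection{Passing to projective space}

Let $\overline\Gamma$ be the closure of $\Gamma$ in $\PP^n\times\PP^k$, with hyperplane classes $\alpha$ and $\gamma$.

\begin{thm}\label{thm:multidegree}
For $1\le r\le n$ we have $f_r=\int_{\overline\Gamma}\alpha^r\gamma^{n-r}$.
\end{thm}

\begin{proof}
Let $\overline\cG$ be the closure of $\cG$ in $\PP^n\times\PP^k\times\Aff^1$. We first show that its fiber over $t=0$ has no component at infinity.

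Let $z_0$ and $\eta_0$ be the homogenizing coordinates. Let $\widehat\cG\subseteq\Aff^{n+1}\times\Aff^{k+1}\times\Aff^1$ be the bi-cone over $\overline\cG$, which is irreducible of dimension $n+3$. Since $\xi$ is homogeneous of degree $-1$, a general point of $\widehat\cG$ satisfies
\[
\eta/\eta_0=t\,\xi(z/z_0)=t\,z_0\,\xi(z).
\]
Thus $(z,\eta,tz_0\eta_0)\in\cG$ at a general point, and hence at every point, of $\widehat\cG$. Setting $t=0$, we see that the special fiber of $\widehat\cG$ is contained in $\Gamma_0\times\Aff^2$, where $\Aff^2$ has coordinates $z_0,\eta_0$. Both have pure dimension $n+2$. So each component of the special fiber is the product of $\Aff^2$ with a component of $\Gamma_0$. None of these is contained in $\{z_0\eta_0=0\}$, as claimed.

By Lemma \ref{lem:limit}, the variety $\overline\Gamma$ is therefore rationally equivalent to
\[
\sum_\cP\ \overline{\Delta_\cP}\times\overline{\textstyle\prod_BZ_B}.
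\]
Here $\overline{\Delta_\cP}$ is a linear space of dimension $|\cP|$. By Proposition \ref{prop:degree}, the second factor has dimension $n-|\cP|$ and degree $\prod_B\tau(B)$. Integrating $\alpha^r\gamma^{n-r}$ selects the partitions with $r$ blocks, and \eqref{eq:Phi} gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:logconcave}]
The variety $\overline\Gamma$ is irreducible, and reordering $\bK$ only permutes the coordinates $\eta_c$. Apply Theorems \ref{thm:multidegree} and \ref{thm:KT}.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{A calculation in genus two}
On $\Mbar_2$ we have $\kappa_0=2$, $\int\kappa_3=1/1152$ and $\int\kappa_1\kappa_2=1/240$. Example \ref{ex:run} gives
\[
\int_{\Mbar_{2,3}}\omega_2^3\cdot X_{2,\{2,3\}}\cdot\psi_1^2=\frac{4}{1152}+\frac1{240}=\frac{11}{1440}.
\]

\subsection{Directed graphs}
Let $\bK$ be the datum of a directed graph $G$. By definition \cite{RS}, the polynomial $\chi_G^{\mathrm{out}}$ satisfies
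\[
\int_{\Mbar_{g,M\cup V}}X_1\cdots X_n\cdot\pi^*[\mathrm{pt}]=(-1)^n\chi^{\mathrm{out}}_G\big(-(2g-2+m)\big)
\]
whenever $2g-2+m>0$.

\begin{proof}[Proof of Corollary \ref{cor:digraph}]
Here $k_B=|B|$ for every $B$. By Theorem \ref{thm:formula} and \eqref{eq:Phi}, the left side above is $\Phi_\bK(\kappa_0)=\Phi_\bK(2g-2+m)$. This proves the identity, and Theorem \ref{thm:logconcave} gives the rest.
\end{proof}

Reversing all arcs gives the same statement for the polynomial $\chi_G^{\mathrm{in}}$ of \cite{RS}. The corollary is not a special case of Huh's theorem for graphs. For instance, the arcs $1\to2$ and $1\to3$ give $x^2(x-2)$, which is not the chromatic polynomial of any graph.

For undirected graphs, the value $\Phi_\bK(1)$ counts acyclic orientations \cite{RS,BGL}. For directed graphs it counts a subset of them, by the following variant of Varchenko's theorem on critical points \cite{Var}.

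\begin{prop}
Let $q\ge1$, and let $p_0<\dots<p_q$ be real. For general positive numbers $a_{vu}$ and $b_{vj}$, the system
\[
\sum_{u:\,v\to u}\frac{a_{vu}}{z_v-z_u}+\sum_{j=0}^q\frac{b_{vj}}{z_v-p_j}=0\qquad(v\in V)
\]
has exactly $\Phi_\bK(q)$ complex solutions in which the points $z_v$ and $p_j$ are all distinct. These solutions lie in $(p_0,p_q)^V$. No two lie in the same chamber of the arrangement of hyperplanes $z_v=z_u$ (for $v\to u$) and $z_v=p_j$.
\end{prop}

\begin{proof}
Take $g=0$, and restrict to the fiber of $\pi$ over the configuration $(\infty,p_0,\dots,p_q)$. By Kapranov's theorem \cite{Kap}, the line bundle with class $X_v$ is generated there by the forms $dz_v/(z_v-z_u)$ and $dz_v/(z_v-p_j)$. By Bertini's theorem, general sections meet in $\Phi_\bK(q)$ reduced points, all in the interior. Positive coefficients are Zariski dense, so this gives the count.

Conjugate the $v$-th equation. It expresses $z_v$ as a convex combination, with strictly positive weights, of the points $p_j$ and $z_u$ with $v\to u$. Applying this to a coordinate with the largest $|\operatorname{Im}z_v|$ shows that all coordinates are real. Applying it to the largest and smallest coordinates shows that they lie in $(p_0,p_q)$.

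Suppose $z\neq z'$ are solutions in one chamber. After exchanging them if necessary, $z'_v-z_v$ has a positive maximum, attained at some $v$. In passing from $z$ to $z'$, each denominator in the $v$-th equation keeps its sign and weakly increases, and those involving the $p_j$ strictly increase. The left side therefore strictly decreases, a contradiction.
\end{proof}

When $q=1$, the chambers meeting $(p_0,p_1)^V$ correspond to the acyclic orientations of the underlying undirected graph.

\subsection{An upper bound}
For an arbitrary datum, let $H$ be the simple graph on $V$ with an edge $\{i_c,j\}$ for each $c$ and each $j\in S_c\smallsetminus\{i_c\}$. Let $\chi_H$ be its chromatic polynomial.

\begin{cor}
We have $\tau(B)\le|\chi_{H[B]}'(0)|$ for all $B$. Consequently, $\Phi_\bK(x)\le(-1)^n\chi_H(-x)$ coefficient by coefficient.
\end{cor}

\begin{proof}
For the first claim it suffices to treat $B=V$. If $H$ is disconnected, then $\xi$ has rank less than $n-1$, and $\tau(V)=f_1=0$ by Theorem \ref{thm:multidegree}.

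Suppose $H$ is connected. By Theorem \ref{thm:multidegree}, $\tau(V)$ counts the configurations $z$, up to translation, for which $\xi(z)$ lies in a general affine subspace of codimension $n-1$. The functions $1/(z_i-z_j)$, for edges $\{i,j\}$ of $H$, embed the configurations up to translation in the reciprocal plane of $H$. This variety has degree $|\chi_H'(0)|$ by \cite{PS}. Since $\xi$ is linear in these functions, our solutions are isolated points of a linear section of the reciprocal plane. B\'ezout's inequality gives the bound.

The second claim follows from \eqref{eq:Phi} and Whitney's expansion
\[
(-1)^n\chi_H(-x)=\sum_\cP x^{|\cP|}\prod_{B\in\cP}|\chi'_{H[B]}(0)|.\qedhere
\]
\end{proof}

\section{Condition for a nonzero product}\label{sec:nonzero}

A spanning tree on $B$ is \textbf{rainbow} if its edges can be written as $\{i_c,j\}$, with $j\in S_c$, using distinct indices $c$.

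\begin{lemma}\label{lem:rainbow}
We have $\tau(B)>0$ if and only if $B$ has a rainbow spanning tree.
\end{lemma}

\begin{proof}
We may assume $B=V$. By Theorem \ref{thm:multidegree}, $\tau(V)=\int_{\overline\Gamma}\alpha\gamma^{n-1}$. By translation invariance, the generic rank of $\xi$ is at most $n-1$. If it is smaller, the integral vanishes. If it equals $n-1$, the integral is positive, because $\gamma^{n-1}$ is then represented by a nonempty union of fibers of $\overline\Gamma\to\PP^k$, on which $\alpha$ is ample.

At a general point, the $c$-th row of the Jacobian of $\xi$ is a general linear combination of the vectors $e_j-e_{i_c}$ with $j\in S_c$. Minors are multilinear in the rows. So the rank is $n-1$ exactly when one can choose $n-1$ independent vectors of this form from distinct rows. Such a choice is a rainbow spanning tree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonzero}]
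(1) By Theorem \ref{thm:formula} and Lemmas \ref{lem:kappapos} and \ref{lem:rainbow}, the integral is positive if and only if
\begin{itemize}
\item[($*$)] some partition of $V$ has all of its blocks $B$ satisfying $k_B\ge|B|$ and carrying a rainbow spanning tree.
\end{itemize}
We claim that ($*$) holds if and only if there is an injection $v\mapsto c(v)$ from $V$ to $[k]$ with $v\in S_{c(v)}$ for all $v$.

Given such an injection, join each $v$ to $i_{c(v)}$, allowing loops. Let $B$ be a connected component of the resulting graph. The $|B|$ indices $c(v)$ with $v\in B$ all have $i_{c(v)}\in B$, so $k_B\ge|B|$. Any spanning tree of the component is rainbow. Thus ($*$) holds.

Conversely, assume ($*$), and fix a block $B$ and its tree. Since $k_B\ge|B|$, some index $c$ with $i_c\in B$ is not used by the tree. Root the tree at $i_c$ and assign $c$ to the root. To every other vertex, assign the index of the edge joining it to its parent. Doing this in each block gives the required injection.

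Finally, apply Theorem \ref{thm:Rado} to the sets $S_c$ in the free matroid on $V$, with $d=k-n=3g-3+m$. It shows that the injection exists exactly when the stated inequalities hold.

(2) By Theorem \ref{thm:formula} and Lemma \ref{lem:rainbow}, the integral is positive if and only if $V$ has a rainbow spanning tree. Apply Theorem \ref{thm:Rado}, with $d=1$, to the stars $E_c=\{\{i_c,j\}:j\in S_c\smallsetminus\{i_c\}\}$ in the graphic matroid of the complete graph. The rank of $\bigcup_{c\in J}E_c$ is $\sum_U(|U|-1)$.
\end{proof}

We close with multicolored spaces. Partition $V$ into colors $C^{(1)},\dots,C^{(s)}$ of sizes $r_1,\dots,r_s$. Let $\Mbar_{g,[r_1,\dots,r_s]}$ be the compactification of $M_{g,n}$ in which markings may collide exactly when they have the same color \cite{BB,BGL}. Given a monomial $\psi_1^{k_1}\cdots\psi_n^{k_n}$ of top degree, let $k_{C^{(j)}}$ be the sum of the exponents of color $j$, and let $\ell_j$ be the number of these exponents that are positive.

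\begin{cor}\label{cor:multi}
For $g\ge1$, every top-degree $\psi$ monomial on $\Mbar_{g,[r_1,\dots,r_s]}$ has a nonnegative integral, given by Theorem \ref{thm:formula}. For $g\ge2$, the integral is positive if and only if
\[
k_{C^{(j)}}\le\ell_j+n+3g-3-r_j\qquad\text{for all }j .
\]
\end{cor}

\begin{proof}
Under the birational reduction map from $\Mbar_{g,n}$, the class $\psi_i$ pulls back to $\psi_i-\sum_TD_T$, where $T$ runs over the monochromatic sets of size at least two containing $i$ \cite[\S2]{BGL}. By (R1), this is $X_{i,S}$, where $S$ consists of $i$ and all markings of the other colors. This proves the first statement.

Now apply Theorem \ref{thm:nonzero}(1) with $M=\emptyset$. If $J$ involves two colors, then $\bigcup_{c\in J}S_c=V$ and the inequality is automatic. If $J$ involves $\ell\ge1$ distinct markings $i_c$, all of color $j$, then the union has size $\ell+n-r_j$. Each further marking of color $j$ with positive exponent adds one to the union and at least one to $|J|$. So the strongest inequality comes from taking all factors of color $j$, and it is the one stated. For a color with no factors, the stated inequality holds trivially.
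\end{proof}

\end{document}
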